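\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}
\title{Infinite families of $m$-ovoids of generalized hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct hemisystems of the split Cayley hexagon $H(q)$ and of the twisted triality hexagon $T(q^3,q)$ for every odd prime power $q$. For every prime power $q\geq3$, we also construct an $m$-ovoid of $T(q^3,q)$ for each multiple $m$ of $q+1$ with $q^2<m\leq q^3-q^2$. To our knowledge, these are the first nontrivial $m$-ovoids in an infinite family of thick generalized hexagons.
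\end{abstract}
\end{frontmatter}

\section{Introduction}
A \textit{generalized hexagon} of order $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, whose incidence graph has diameter $6$ and girth $12$. It is \textit{thick} if $s,t>1$. The known finite thick examples are the split Cayley hexagons $H(q)$ of order $(q,q)$, the twisted triality hexagons $T(q^3,q)$ of order $(q^3,q)$, and their duals. Our general references are \cite{TW,VM}.

An \textit{$m$-ovoid} of a generalized polygon of order $(s,t)$ is a set of points having exactly $m$ points on every line. It is \textit{nontrivial} if $0<m<s+1$, and it is a \textit{hemisystem} if $m=\frac{s+1}{2}$. Thas \cite{Thas} introduced $m$-ovoids for generalized quadrangles, where many infinite families are now available. These include the hemisystems in \cite{CP,BGR,CCEM} and the $\frac{q-1}{2}$-ovoids of $Q(4,q)$ in \cite{FMX,FT}.

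Much less is known for hexagons. The work so far concerns mainly $1$-ovoids, which are usually called distance-$2$ ovoids. They exist in $H(2)$, $H(3)$ and $H(4)$, cf.\ \cite{DV1,DV2,DV3}. There are none in the dual of $H(4)$ by Bishnoi and Ihringer \cite{BI}, and none in a thick hexagon of order $(s,s^3)$ by De Bruyn and Vanhove \cite{DBV}. As far as we know, it has remained open whether infinitely many thick generalized hexagons have a nontrivial $m$-ovoid.

In this paper, we show that they do. Theorem \ref{thm:hemi} gives hemisystems of $H(q)$ and $T(q^3,q)$ for all odd $q$. Theorem \ref{thm:many} gives $m$-ovoids of $T(q^3,q)$ for $(q-1)(q-2)$ values of $m$, in every characteristic. Table \ref{tab} shows the smallest cases.

Our hemisystem construction resembles the method of Feng and Tao \cite{FT}, which follows \cite{FMX}. There one prescribes an automorphism group, selects most of the orbits by the quadratic character, and uses the exceptional orbits to correct the count on each kind of line. The group in \cite{FT} is cyclic up to index $2$. We prescribe a root group instead, and this turns the problem into one about row and column sums of matrices. The closest earlier result known to us is the exponential family of hemisystems of the quadrangle $W(3,q)$ in \cite{CCEM}. Hemisystems are also organized around one fixed element in \cite{BGR}. In Section 5 we borrow the wrap-around rule of McNaughton \cite{McN} from scheduling theory.

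\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
$q$ & $H(q)$ & $T(q^3,q)$\\
\hline
3 & 2 & 12, 14, 16\\
4 & -- & 20, 25, 30, 35, 40, 45\\
5 & 3 & $30,36,\dots,96$ and 63\\
7 & 4 & $56,64,\dots,288$ and 172\\
\hline
\end{tabular}
\caption{Values of $m$ obtained in this paper}
\label{tab}
\end{table}

\section{The model and the prescribed group}
\subsection{A model for the two hexagons}
Let $\Gamma$ be $H(q)$ or $T(q^3,q)$, and let $K$ be $\F_q$ or $\F_{q^3}$ respectively. Put $s=|K|$, so that $\Gamma$ has order $(s,q)$. Distances are measured in the incidence graph, and elements at distance $6$ are \textit{opposite}.

Fix opposite lines $L$ and $L'$. Each point $x$ of $L$ lies on a unique path
\[L,\ x=v_1(x),\ v_2(x),\ v_3(x),\ v_4(x),\ v_5(x),\ v_6(x)=L'.\]
The paths of two distinct points $x,x'$ of $L$ form an apartment. Label it by $v_0=L$, $v_i=v_i(x)$ and $v_{-i}=v_i(x')$. Let $U_i$ be the root group of the path $v_{i-3},\dots,v_{i+3}$; in particular $U_i$ fixes this path. We use the following standard facts, cf.\ \cite[Chapter 5 and (16.8)]{TW} and \cite[Chapter 5]{VM}.
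\begin{enumerate}
\item[(R1)] The group $U_i$ is abelian, of order $q$ for even $i$ and of order $s$ for odd $i$.
\item[(R2)] The product $U=U_{-2}U_{-1}U_0U_1U_2$ is a group of order $s^2q^3$. It is the unipotent radical of the stabilizer of $L$, so it does not depend on $x,x'$. It fixes every point of $L$ and acts regularly on the lines opposite $L$.
\item[(R3)] We have $[U_{-2},U_2]=U_0$ and $[U_{-1},U_1]\leq U_0$. All other pairs among these five groups commute.
\end{enumerate}

Our prescribed group is $Z=[U,U]=U_0$, which is central in $U$ and has order $q$. Write the abelian group $E=U/Z$ additively, and let $\bar u$ be the image of $u\in U$. For a point $x$ of $L$, let $A_x$, $B_x$ and $D_x$ be the images in $E$ of the stabilizers in $U$ of $v_5(x)$, $v_4(x)$ and $v_2(x)$ respectively.

\begin{lemma}\label{lem:dec}
Let $x\neq x'$ be points of $L$.
\begin{enumerate}
\item[(a)] For $2\leq d\leq5$, the $U$-orbit of $v_d(x)$ consists of all elements at distance $d$ from $L$ and $d-1$ from $x$. The stabilizer of $v_d(x)$ in $U$ is $U_{d-3}\cdots U_2$.
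\item[(b)] Put $C=B_x\cap D_{x'}$ and $C'=B_{x'}\cap D_x$. Then $|C|=|C'|=s$ and
\begin{equation}\label{eq:dec}
\begin{gathered}
E=A_x\oplus C\oplus C'\oplus A_{x'},\\
B_x=A_x\oplus C,\quad D_x=B_x\oplus C',\quad B_{x'}=A_{x'}\oplus C',\quad D_{x'}=B_{x'}\oplus C.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The path from $L$ to an element as in (a) extends to a path of length $6$, which ends in a line opposite $L$. Transitivity now follows from (R2). For $d=2,3,4,5$, the orbit has size $q$, $sq$, $sq^2$, $s^2q^2$ respectively. This is the index in $U$ of the subgroup $U_{d-3}\cdots U_2$, which fixes $v_d(x)$. This proves (a).

By (a) and its analogue for $x'$, the groups $A_x,C,C',A_{x'}$ are the images of $U_2,U_1,U_{-1},U_{-2}$, and (b) follows.
\end{proof}

\subsection{Coordinates for $T(q^3,q)$}
This subsection is needed only in Section 5. Let $K=\F_{q^3}$, with trace $\Tr$ and norm $\N$ to $\F_q$. Put $y^{\#}=y^{q+q^2}$ and $y\times z=y^qz^{q^2}+y^{q^2}z^q$.

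The root group $U_3\cong(K,+)$ fixes $L$, $L'$ and one point of $L$, and it acts regularly on the other points of $L$. We label the points of $L$ by $\{\infty\}\cup K$ accordingly. The commutator relations \cite[(16.8)]{TW} give the action of $U_3$ on $E$. After a choice of signs, they identify $E$ with the $\F_q$-space $\F_q\times K\times K\times\F_q$, on which $U_3$ acts linearly, in such a way that
\begin{equation}\label{eq:coord}
\begin{aligned}
A_y&=\F_q\cdot(1,y,y^{\#},\N(y)), & A_\infty&=0\times0\times0\times\F_q,\\
B_y&=A_y+\{(0,z,y\times z,\Tr(y^{\#}z)):z\in K\}, & B_\infty&=0\times0\times K\times\F_q
\end{aligned}
\end{equation}
for $y\in K$. All the groups in (\ref{eq:dec}) are $\F_q$-subspaces.

\begin{lemma}\label{lem:classes}
The points of $L$ can be partitioned into $q+1$ classes of size $q^2-q+1$ with the following property. For each class $S$ there is a linear functional $\varphi:E\to\F_q$ such that $\varphi(A_x)=0$ and $\varphi(B_x)\neq0$ for all $x\in S$.
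\end{lemma}
\begin{proof}
Fix $\theta\in\F_{q^2}\setminus\F_q$, and define an $\F_q$-linear map $\pi:E\to\F_{q^2}$ by
\[\pi(e_0,e_1,e_2,e_3)=e_0\theta^3+\Tr(e_1)\theta^2+\Tr(e_2)\theta+e_3.\]
Let $n$ and $\mathrm{tr}$ be the norm and trace from $\F_{q^6}$ to $\F_{q^2}$. Put $\xi_y=\theta+y$ for $y\in K$, and $\xi_\infty=1$. These elements represent the cosets of $K^*$ in $\F_{q^6}^*$.

Expanding $\prod_{i=0}^2(\theta+y^{q^i})$ shows that $\pi(A_x)=\F_q\,n(\xi_x)$ for all $x$. The norm $n$ induces a surjective homomorphism $\F_{q^6}^*/K^*\to\F_{q^2}^*/\F_q^*$. We take its $q+1$ fibres as the classes.

For $y,z\in K$ we have
\[\pi(0,z,y\times z,\Tr(y^{\#}z))=n(\xi_y)\,\mathrm{tr}(z/\xi_y).\]
Hence $\pi(B_y)=n(\xi_y)\,\mathrm{tr}(K+K\xi_y^{-1})=\F_{q^2}$, because $\xi_y\notin K$. Also $\pi(B_\infty)=\F_q\theta+\F_q=\F_{q^2}$. For a class $S$, we obtain $\varphi$ by composing $\pi$ with a functional on $\F_{q^2}$ whose kernel is the common value of $\pi(A_x)$, $x\in S$.
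\end{proof}

\section{The $Z$-orbits}
Every point of $\Gamma$ is at distance $1$, $3$ or $5$ from $L$. By Lemma \ref{lem:dec}, the $Z$-orbits on points are as follows.
\begin{enumerate}
\item Each point $x$ of $L$ is fixed.
\item Each point $uv_3(x)$, $u\in U$, is fixed. For given $x$, these points correspond bijectively to the cosets $\bar u+B_x$.
\item Each point $uv_5(x)$, $u\in U$, lies in an orbit of length $q$. For given $x$, these orbits correspond bijectively to the cosets $\bar u+A_x$.
\end{enumerate}
A $Z$-invariant weight function $w$ on the points is therefore given by the following data for each $x\in L$: a number $\kappa_x$, a function $h_x$ on $E$ that is constant on cosets of $B_x$, and a function $f_x$ on $E$ that is constant on cosets of $A_x$. Explicitly,
\begin{equation}\label{eq:w}
w(x)=\kappa_x,\qquad w(uv_3(x))=h_x(\bar u),\qquad w(uv_5(x))=f_x(\bar u).
\end{equation}
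The \textit{weight of a line} is the sum of the weights of its points.

\begin{lemma}\label{lem:lines}
The weight of every line of $\Gamma$ is one of the following numbers, for some $x\in L$ and $e\in E$:
\begin{align*}
W_0&=\sum_{x\in L}\kappa_x, &
W_2&=\kappa_x+\sum_{e'\in(e+D_x)/B_x}h_x(e'),\\
W_4&=h_x(e)+\sum_{e'\in(e+B_x)/A_x}f_x(e'), &
W_6&=\sum_{x\in L}f_x(e).
\end{align*}
Here the sums in $W_2$ and $W_4$ run over coset representatives.
\end{lemma}
\begin{proof}
We distinguish the lines by their distance from $L$. Below we put $e=\bar u$.

\textbf{Case 1.} The line $L$ has weight $W_0$.

\textbf{Case 2.} A line at distance $2$ has the form $uv_2(x)$. Its points are $x$ and the $s$ points $uu'v_3(x)$ with $u'\in U_{-1}$. The elements $\bar u'$ represent the cosets of $B_x$ in $D_x$, so the weight is $W_2$.

\textbf{Case 3.} A line at distance $4$ has the form $uv_4(x)$. Its points are $uv_3(x)$ and the $s$ points $uu'v_5(x)$ with $u'\in U_1$. The elements $\bar u'$ represent the cosets of $A_x$ in $B_x$, so the weight is $W_4$.

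\textbf{Case 4.} A line at distance $6$ has the form $uL'$. Its points are $uv_5(x)$ with $x\in L$, so the weight is $W_6$.
\end{proof}

\section{The construction of hemisystems in $H(q)$ and $T(q^3,q)$}
Let $q$ be odd, and let $\eta$ be the quadratic character of $K$, with $\eta(0)=0$. Put $\varepsilon(b)=\eta(b)$ for $b\neq0$ and $\varepsilon(0)=1$. Define a matrix with entries $\pm1$, indexed by $K\times K$, by
\[g(b,b')=\begin{cases}\eta(b-b')&\text{if }b\neq b',\\ \varepsilon(b)&\text{if }b=b'.\end{cases}\]
Since $\eta$ sums to zero over $K$, we have
\begin{equation}\label{eq:sums}
\sum_{b}g(b,b')=\varepsilon(b'),\qquad\sum_{b'}g(b,b')=\varepsilon(b),\qquad\sum_b\varepsilon(b)=1.
\end{equation}

Partition the $s+1$ points of $L$ into ordered pairs $(x,x')$. For each pair, write $e=a+b+b'+a'$ according to (\ref{eq:dec}), identify $C$ and $C'$ with $K$ by any bijections, and set
\begin{equation}\label{eq:hemi}
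\begin{aligned}
\kappa_x&=1,&\quad h_x(e)&=-\varepsilon(b'),&\quad f_x(e)&=g(b,b'),\\
\kappa_{x'}&=-1,& h_{x'}(e)&=\varepsilon(b),& f_{x'}(e)&=-g(b,b').
\end{aligned}
\end{equation}
By (\ref{eq:dec}), these functions are constant on the required cosets. They define a function $w$ with values $\pm1$ through (\ref{eq:w}). Let $\mathcal M$ be the set of points of weight $1$.

\begin{thm}\label{thm:hemi}
Let $q$ be an odd prime power. The set $\mathcal M$ is a $\frac{q+1}{2}$-ovoid if $\Gamma=H(q)$, and a $\frac{q^3+1}{2}$-ovoid if $\Gamma=T(q^3,q)$.
\end{thm}
\begin{proof}
It suffices to show that all the numbers in Lemma \ref{lem:lines} vanish. The two members of each pair cancel in $W_0$ and in $W_6$.

For the first member $x$ of a pair, the sum in $W_2$ runs over $b'\in C'$ and the sum in $W_4$ runs over $b\in C$. By (\ref{eq:sums}),
\[W_2=1-\sum_{b'}\varepsilon(b')=0,\qquad W_4=-\varepsilon(b')+\sum_bg(b,b')=0.\]
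For the second member $x'$, the roles of $C$ and $C'$ are exchanged, and
\[W_2=-1+\sum_b\varepsilon(b)=0,\qquad W_4=\varepsilon(b)-\sum_{b'}g(b,b')=0.\]
Hence exactly half of the points of each line belong to $\mathcal M$.
\end{proof}

\begin{remark}\label{rem:count}
The proof works for any $\pm1$ matrix $g$ whose row and column sums are all $\pm1$ and whose entries sum to $1$. One takes $h_x(e)=-\sum_bg(b,b')$ and $h_{x'}(e)=\sum_{b'}g(b,b')$, and the matrix may depend on the pair.

To obtain many such matrices, fill an $(s-1)\times(s-1)$ array with blocks $\pm\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Then border it with an alternating row, an alternating column and a corner entry $1$. This yields at least $2^{(s-1)^2(s+1)/8}$ hemisystems. As $|\mathrm{Aut}(\Gamma)|<q^{30}$, at least $2^{(1/8-o(1))s^3}$ of them are pairwise inequivalent.
\end{remark}

\section{The construction of further $m$-ovoids in $T(q^3,q)$}
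Now let $q\geq3$ be any prime power, let $\Gamma=T(q^3,q)$, and put $s=q^3$ and $j=q^2-q+1$. Fix an integer $m=i(q+1)$ with $q^2<m\leq s-q^2$. Then $0<i<j$ and $jm=i(s+1)$.

We replace the pairs of Section 4 by the classes of Lemma \ref{lem:classes}. Fix a class $S=\{x_1,\dots,x_j\}$ with its functional $\varphi$. We write $A_k$ for $A_{x_k}$ and so on, and we put $x_0=x_j$ and $x_{j+1}=x_1$.

Choose $\kappa_1,\dots,\kappa_j\in\{0,1\}$ with sum $i$, and put $\omega_k=m-\kappa_k$. Then $q^2\leq\omega_k\leq s-q^2$. For $0\leq k\leq j$, define integers $p_k,r_k,y_k$ by
\begin{equation}\label{eq:digits}
\sum_{l=1}^k(sm-\omega_l)=p_kq^5+r_ks+y_k,\qquad0\leq r_k<q^2,\quad0\leq y_k<s.
\end{equation}
Put $d_k=(p_k-p_{k-1})q^2+r_k-r_{k-1}$.

\begin{lemma}\label{lem:digits}
We have $(p_0,r_0,y_0)=(0,0,0)$ and $(p_j,r_j,y_j)=(iq,0,0)$. For $1\leq k\leq j$ we have $1\leq p_k-p_{k-1}\leq q-1$, and one of the following holds:
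\begin{enumerate}
\item[(I)] $d_k=m$ and $y_{k-1}-y_k=\omega_k$;
\item[(II)] $d_k=m-1$ and $y_k-y_{k-1}=s-\omega_k$.
\end{enumerate}
In particular, $|y_k-y_{k-1}|\geq q^2$.
\end{lemma}
\begin{proof}
For $k=j$, the sum in (\ref{eq:digits}) is $(s-1)jm+i=is^2$. Each term lies between $s(m-1)\geq q^5$ and $sm\leq(q-1)q^5$, which gives the bounds on $p_k-p_{k-1}$. Finally, $sd_k+y_k-y_{k-1}=sm-\omega_k$. Since $|y_k-y_{k-1}|<s$ and $0<\omega_k<s$, this leaves only (I) and (II).
\end{proof}

Label the $q$ level sets of $\varphi$ as $E_p$, with $p\in\mathbb Z/q\mathbb Z$, in any order. The function $f_k$ will be supported on $E_{p_{k-1}},\dots,E_{p_k}$. The next lemma divides $E_{p_k}$ between $f_k$ and $f_{k+1}$.

\begin{lemma}\label{lem:split}
There are subsets $R_k\subseteq E_{p_k}$ and $Y_k,Y_k'\subseteq E$, for $1\leq k\leq j$, with the following properties. We put $R_0=R_j$ and $Y'_0=Y'_j$.
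\begin{enumerate}
\item[(a)] The set $Y_k$ is a union of $y_k$ cosets of $B_k+A_{k+1}$, and $Y'_k$ is a union of $y_k$ cosets of $B_{k+1}+A_k$.
\item[(b)] In case (I) we have $Y_k\subseteq Y'_{k-1}$. In case (II) we have $Y'_{k-1}\subseteq Y_k$.
\item[(c)] The set $R_k$ is a union of cosets of $A_k+A_{k+1}$. For each $e\in E$, it contains $r_k+\one_{Y_k}(e)$ of the cosets of $A_k$ in $e+B_k$, and $r_k+\one_{Y'_k}(e)$ of the cosets of $A_{k+1}$ in $e+B_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $e=a+b+b'+a'$ according to (\ref{eq:dec}) for the pair $(x_k,x_{k+1})$. We view $E/(A_k+A_{k+1})$ as an $s\times s$ array. Its rows are the cosets of $B_k+A_{k+1}$, indexed by $b'\in C'$. Its columns are the cosets of $B_{k+1}+A_k$, indexed by $b\in C$.

By Lemma \ref{lem:classes}, the functionals $\alpha_k(e)=\varphi(b')$ and $\beta_k(e)=\varphi(b)$ are both nonzero, and $\varphi=\alpha_k+\beta_k$. Hence $E_{p_k}$ is a union of $q$ squares of size $q^2\times q^2$, one for each value $\gamma\in\F_q$ of $\alpha_k$. Every row and every column meets exactly one square. The rows of a square form a level set of $\alpha_k$, and its columns form a level set of $\beta_k$.

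Choose integers $y_{k,\gamma}\in\{\lfloor y_k/q\rfloor,\lceil y_k/q\rceil\}$ with $\sum_\gamma y_{k,\gamma}=y_k$. They are at most $q^2$. We shall let $Y_k$ contain $y_{k,\gamma}$ of the rows, and $Y'_k$ contain $y_{k,\gamma}$ of the columns, of the square $\gamma$. This gives (a).

To obtain (b), we choose $Y_k$ and $Y'_{k-1}$ together. The subspace $B_k+A_{k-1}+A_{k+1}$ has codimension at least $2$ in $E$. So at least $q+1$ pairwise non-proportional nonzero functionals vanish on it. Take one of them, say $\psi$, that is proportional to neither $\alpha_k$ nor $\beta_{k-1}$. By Lemma \ref{lem:digits}, there is an integer $l$ with $0\leq l<q$ and
\[\min(y_{k-1},y_k)\leq q^2l\leq\max(y_{k-1},y_k).\]
Let $\Omega$ be a union of $l$ level sets of $\psi$. In the $k$th array, $\Omega$ is a union of rows and contains exactly $ql$ rows of each square. In the $(k-1)$th array, it is a union of columns and contains exactly $ql$ columns of each square.

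In case (I), we have $y_{k,\gamma}\leq ql\leq y_{k-1,\gamma}$ for all $\gamma$. We can therefore choose $Y_k\subseteq\Omega\subseteq Y'_{k-1}$ with the prescribed numbers of rows and columns. In case (II), the inequalities are reversed and we choose $Y'_{k-1}\subseteq\Omega\subseteq Y_k$. Each of the sets $Y_k$ and $Y'_k$ is chosen exactly once in this process, so (b) holds for all $k$.

For (c), number the rows and the columns of the square $\gamma$ from $1$ to $q^2$, with those in $Y_k$ and $Y'_k$ first. Put into $R_k$ the cells $(\mu,\nu)$ with $\nu-\mu\in\{1,\dots,r_k\}$ modulo $q^2$, together with the cells $(\mu,\mu)$ with $\mu\leq y_{k,\gamma}$. These two sets of cells are disjoint because $r_k<q^2$. The row and column sums are then those stated in (c).
\end{proof}

Since $r_j=y_j=0$, we have $R_0=R_j=\emptyset$. For $1\leq k\leq j$, we define
\begin{equation}\label{eq:many}
\begin{aligned}
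f_k&=\sum_{p=p_{k-1}}^{p_k-1}\one_{E_p}-\one_{R_{k-1}}+\one_{R_k},\\
h_k&=m-d_k+\one_{Y'_{k-1}}-\one_{Y_k}.
\end{aligned}
\end{equation}
By Lemmas \ref{lem:classes} and \ref{lem:split}, $f_k$ is constant on cosets of $A_k$ and $h_k$ is constant on cosets of $B_k$. We carry out this construction for each of the $q+1$ classes, and obtain a function $w$ through (\ref{eq:w}).

\begin{thm}\label{thm:many}
Let $q\geq3$ be a prime power, and let $m$ be a multiple of $q+1$ with $q^2<m\leq q^3-q^2$. Then $w$ is the characteristic function of an $m$-ovoid of $T(q^3,q)$.
\end{thm}
\begin{proof}
We first check that $w$ takes only the values $0$ and $1$. The sets $E_{p_{k-1}},\dots,E_{p_k}$ are pairwise disjoint by Lemma \ref{lem:digits}. So $f_k$ is the characteristic function of
\[(E_{p_{k-1}}\setminus R_{k-1})\cup E_{p_{k-1}+1}\cup\dots\cup E_{p_k-1}\cup R_k.\]
By Lemma \ref{lem:split}(b), $h_k$ is the characteristic function of $Y'_{k-1}\setminus Y_k$ in case (I), and of the complement of $Y_k\setminus Y'_{k-1}$ in case (II).

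It remains to show that all the numbers in Lemma \ref{lem:lines} equal $m$.

\textbf{Case 1.} Each class contributes $i$ to $W_0$, so $W_0=i(q+1)=m$.

\textbf{Case 2.} By (\ref{eq:dec}), we have $E=D_k\oplus A_{k+1}=D_k\oplus A_{k-1}$. Hence the $s$ cosets of $B_k$ in $e+D_k$ represent each coset of $B_k+A_{k+1}$ once, and each coset of $B_k+A_{k-1}$ once. By Lemmas \ref{lem:split}(a) and \ref{lem:digits},
\[W_2=\kappa_k+s(m-d_k)+y_{k-1}-y_k=\kappa_k+\omega_k=m.\]

\textbf{Case 3.} The functional $\varphi$ is nonzero on the $3$-dimensional space $B_k/A_k$. So each $E_p$ contains $q^2$ of the cosets of $A_k$ in $e+B_k$. By Lemma \ref{lem:split}(c),
\begin{align*}
W_4&=h_k(e)+(p_k-p_{k-1})q^2-\bigl(r_{k-1}+\one_{Y'_{k-1}}(e)\bigr)+\bigl(r_k+\one_{Y_k}(e)\bigr)\\
&=h_k(e)+d_k-\one_{Y'_{k-1}}(e)+\one_{Y_k}(e)=m.
\end{align*}

\textbf{Case 4.} The sum of the functions $f_k$ over a class telescopes to
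\[\sum_{k=1}^jf_k=\sum_{p=0}^{iq-1}\one_{E_p}=i.\]
Adding over the $q+1$ classes gives $W_6=m$.

Thus every line contains exactly $m$ points of weight $1$.
\end{proof}

\section{Concluding remarks}
We have shown that $H(q)$ has a hemisystem for every odd $q$, and that $T(q^3,q)$ has nontrivial $m$-ovoids for every $q\geq3$. A hemisystem requires an even number of points on a line, so $H(q)$ and $T(q^3,q)$ have hemisystems precisely when $q$ is odd.

Both constructions rely on (R3). It fails in the dual hexagons, apart from the self-dual hexagons $H(3^h)$, and our method says nothing about them. We also leave open the existence of nontrivial $m$-ovoids in $H(q)$ for even $q>4$, and the determination of all possible values of $m$ in either family.

\end{document}
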